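\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mprob}{Multiplicity Problem}
\newtheorem*{definition}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\Id}{\textup{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Multiplicities of rational flat tori]{A small deformation of a
rational flat torus with the same eigenvalue multiplicities is flat}
\author{Claude}
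\date{Autonomous unpublished manuscript}

\begin{abstract}
Yau's multiplicity problem asks whether a metric with a highly
degenerate Laplace spectrum can be recognized from the multiplicities
of its eigenvalues, when the eigenvalues themselves are not given. We
solve the local version of this problem for all rational flat tori, in
every dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected smooth Riemannian manifold, and let
\[
0=\lb_0(g)<\lb_1(g)\le\lb_2(g)\le\cdots
\]
be the eigenvalues of its Laplace operator $\Delta_g$. The
\emph{multiplicity sequence} of $g$ is the list of the dimensions of
the eigenspaces, in increasing order of the eigenvalues. Two metrics
are \emph{homothetic} if one is isometric to a constant multiple of
the other. Homothetic metrics have the same multiplicity sequence.

For a generic metric this sequence is $1,1,1,\dots$ (see~\cite{Uh})
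and carries no information. For the round two-sphere it is
$1,3,5,\dots$, and Yau asked whether this fact characterizes the round
metric. The question makes sense for every model metric $g_0$ with
large multiplicities.

\begin{mprob}[see~{\cite[Problem 41]{Yau}} and~\cite{Ze} for spheres]
If $g$ has the same multiplicity sequence as $g_0$, is $g$ homothetic
to $g_0$?
\end{mprob}

Engman~\cite{En} gave a positive answer for spheres of revolution.
Zelditch~\cite{Ze} proved that multiplicities like those of a compact
rank one symmetric space force all geodesics to be closed, and he
settled the case of the real projective plane. In the other direction,
Colin de Verdi\`ere~\cite{CdV} showed that in dimension at least three
any finite number of nonzero eigenvalues can be prescribed, together
with their multiplicities. So no finite part of the sequence is
enough.

The other basic models with unbounded multiplicities are the
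\emph{rational} flat tori, that is, those whose nonzero eigenvalues
have rational ratios. The square and the hexagonal tori are examples.
For the square two-torus the sequence is $1,4,4,4,8,4,\dots$, and it
counts representations of integers as sums of two squares. Zelditch's
method does not reach these examples. In dimension $d$ it detects
multiplicities of order $\lb^{(d-1)/2}$, the size of the remainder in
Weyl's law, whereas on a rational torus they are only
$O(\lb^{d/2-1+o(1)})$.

Much more is known when the eigenvalues are given. Flat tori need not
be determined by their spectrum, by Milnor's example~\cite{Mi}, but
Kuwabara~\cite{Ku} proved that a flat metric is determined by its
spectrum among nearby metrics. His proof uses heat invariants, which
are not available from the multiplicities. We know of no earlier
rigidity result for the Multiplicity Problem on a torus, even a local
one.

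\section{The main result}

Let $d\ge2$ and $\T^d=\R^d/2\pi\Z^d$. Fix a positive definite
symmetric matrix $A$ with integer entries, and let $g_0$ be the flat
metric on $\T^d$ with $(g_0^{ij})=A$. Every rational flat torus is
homothetic to one of this form. For $\xi,\xi'\in\R^d$ we write
\[
\ip\xi{\xi'}=\xi\cdot A\xi',\qquad |\xi|^2=\ip\xi\xi,
\]
and orthogonality always refers to this inner product. Note that
$\ip m{m'}$ is an integer for $m,m'\in\Z^d$. In particular $|m|\ge1$
for $m\in\Z^d\setminus\{0\}$.

The operator $\Delta_0=\Delta_{g_0}$ has eigenfunctions
$e_m(x)=e^{im\cdot x}$, $m\in\Z^d$, with eigenvalues $|m|^2$. We call
an integer $n\ge1$ a \emph{level} if the set
\[
S_n=\{m\in\Z^d:\ |m|^2=n\}
\]
is not empty. We put $J_n=\{j:\ \lb_j(g_0)=n\}$, so that
$\#J_n=\#S_n$.

\begin{definition}
A metric $g$ on $\T^d$ \emph{preserves the level $n$} if the numbers
$\lb_j(g)$, $j\in J_n$, are all equal. No condition is put on their
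common value.
\end{definition}

This property is invariant under homotheties. A metric with the
multiplicity sequence of $g_0$ preserves every level. All metrics
below are smooth.

\begin{mthm}
Let $g_0$ be a rational flat metric on $\T^d$, $d\ge2$, and let
$r=16d+31$. There exists $\delta>0$ such that every metric $g$ with
$\|g-g_0\|_{C^r}<\delta$ and with the same multiplicity sequence as
$g_0$ is homothetic to $g_0$. In particular, $g$ is flat.
\end{mthm}

We assume no symmetry or analyticity of $g$, and we do not restrict
its conformal class. What we prove is the more precise
Theorem~\ref{t_main}, which also gives the following statement.

\begin{corollary}\label{c_gap}
For every $\gamma>0$ there is a $C^r$-neighborhood of $g_0$ with the
following property. If $g$ lies in this neighborhood and any two
distinct eigenvalues of $\Delta_g$ differ by at least $\gamma$, then
$g$ is homothetic to $g_0$. This applies in particular if the
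Schr\"odinger group $e^{it\Delta_g}$ is periodic with period at most
$2\pi/\gamma$.
\end{corollary}

\begin{remark*}
The Main Theorem fails for general flat tori. If the entries
$g_0^{ij}$, $i\le j$, are rationally independent, the multiplicity
sequence is $1,2,2,\dots$, and it is shared by a dense set of flat
metrics.
\end{remark*}

\begin{remark*}
The result is local. We do not decide whether a metric far from $g_0$
can have the same multiplicity sequence, and our argument does not
apply to spheres.
\end{remark*}

\section{The strategy and an outline of the paper}\label{s_strategy}

First order perturbation theory cannot prove the Main Theorem. To
first order, the Fourier coefficient of frequency $q\neq0$ of a
deformation splits a level only if $|m+q|=|m|$ for some $m\in\Z^d$. On
the square torus this forces $q_1+\dots+q_d$ to be even, so half of
the coefficients are not seen.

The mechanism which detects all coefficients is easiest to explain for
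a potential.

\begin{proposition}\label{p_potential}
Let $U$ be a smooth real function on $\T^d$ with $\max U-\min U<1$. If
$\Delta_0+U$ has the same multiplicity sequence as $\Delta_0$, then
$U$ is constant.
\end{proposition}

\begin{proof}
By the min-max principle, the eigenvalues with index in $J_n$ are all
equal to some $n+\delta_n$ with $\delta_n\in[\min U,\max U]$. For
$w\in\Z^d\setminus\{0\}$ let
\[
U_w=\sum_{q\perp w}\hat U(q)e_q
\]
be the average of $U$ over the translations in the direction $Aw$. Let
$\nu(w)\in[\min U,\max U]$ be the lowest eigenvalue of $\Delta_0+U_w$,
and let $\psi>0$ be its eigenfunction. Since $\nu(w)$ is simple,
$\psi$ is invariant under these translations. Hence $f=(U-U_w)\psi$
has no frequencies orthogonal to $w$, and we can define a smooth
function
\[
\chi=-\sum_{q\not\perp w}\frac{\hat f(q)}{2\ip wq}\,e_q .
\]
For $N\ge1$ and $n=N^2|w|^2$ we have
\[
\bigl(\Delta_0+U-n-\nu(w)\bigr)\bigl[(\psi+\chi/N)e_{Nw}\bigr]
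=N^{-1}e_{Nw}\,\bigl(\Delta_0+U-\nu(w)\bigr)\chi .
\]
So $n+\nu(w)$ is within $O(1/N)$ of an eigenvalue. Since
$\max U-\min U<1$, for large $N$ this eigenvalue is $n+\delta_n$. Thus
\[
\nu(w)=\lim_{N\to\infty}\delta_{N^2|w|^2}.
\]

The left side depends only on the direction of $w$, and the right side
only on its length. By Lemma~\ref{l_reflection} below, applied with
$c_q=|\hat U(q)|$, there are integer vectors $w'$ which have the length
of an integer multiple of $w$ and for which
$\|U_{w'}-\hat U(0)\|_{C^0}$ is arbitrarily small. Therefore
$\nu(w)=\hat U(0)$. The constant function then minimizes the Rayleigh
quotient of $\Delta_0+U_w$, so $U_w$ is constant. Since $d\ge2$, every
$q\in\Z^d$ is orthogonal to some nonzero integer vector $w$. Hence $U$
is constant.
\end{proof}

The reduction to the averages $U_w$ at high energy is in the spirit of
Eskin--Ralston--Trubowitz~\cite{ERT}, and the step with the Rayleigh
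quotient is Ambarzumian's~\cite{Am}.

For a metric we cannot let $N\to\infty$. A deformation of size $\eps$
can move the level $n$ by about $\eps n$, so for $n\gg1/\eps$ we lose
track of which eigenvalues belong together. We therefore stop at a
finite $N$, a negative power of $\eps$, and proceed as follows.

\medskip
\noindent\textbf{Step 1:} We remove diffeomorphisms and rescalings by
passing to harmonic coordinates (Section~\ref{s_harmonic}). The
deformation is then described by a tensor $h$ of size $\eps$.

\medskip
\noindent\textbf{Step 2:} If a level $n\ll1/\eps$ is preserved, we
compute the perturbed eigenvalue to second order, starting from an
arbitrary point $m\in S_n$ (Section~\ref{s_shift}). The results for
different points must agree.

\medskip
\noindent\textbf{Step 3:} For $m=Nw$ with $N$ large, the second order
term is dominated by a sum of squares of the Fourier coefficients of
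$h$ at frequencies orthogonal to $w$ (Section~\ref{s_energy}). A
rational reflection moves $m$ to another point of the same level where
this sum is small (Section~\ref{s_reflection}). So the sum is small at
$m$ too.

\medskip
\noindent\textbf{Step 4:} The resulting bounds lose powers of the
frequency. We use them up to a frequency which is a small negative
power of $\eps$, and we control the remaining frequencies by
smoothness. This gives $\eps\le C\eps^{\beta}$ with $\beta>1$, so
$\eps=0$ (Section~\ref{s_proof}). This way of closing a non-uniform
estimate is taken from Avila--De Simoi--Kaloshin~\cite{ADK}, who used
it for integrable billiards near an ellipse.

\medskip
From now on $C$ and $c$ denote positive constants which depend only on
$d$ and $A$, and which may change from line to line. Fourier
coefficients, the inner product $(\cdot,\cdot)$ and the norm
$\|\cdot\|$ of $L^2$ refer to the normalized Lebesgue measure on
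$\T^d$.

\section{Harmonic coordinates and normalized deformations}
\label{s_harmonic}

We view a real or complex symmetric matrix $b$ as a bilinear form on
$\R^d$, and we set
\[
|b|=\sup_{|\xi|=|\xi'|=1}|b(\xi,\xi')|,\qquad
\tr b=\operatorname{Trace}(A^{-1}b).
\]
For a metric $g$ on $\T^d$ we write $(g^{ij})=A+h$, and we put
\begin{equation}\label{e_norms}
\eps=\max_{x\in\T^d}|h(x)|,\qquad
\eta^2=\sum_{q\in\Z^d}|q|^2\,|\hat h(q)|^2,\qquad s=r-1=16d+30 .
\end{equation}

\begin{definition}
The metric $g$ is \emph{normalized} if the local coordinate functions
$x^1,\dots,x^d$ are $g$-harmonic, $\tr\hat h(0)=0$, and
$\|h\|_{C^s}\le1$.
\end{definition}

The next lemma is the standard construction of harmonic coordinates
(compare~\cite{DK}), carried out on the whole torus.

\begin{lemma}\label{l_normalize}
For any $K,\eps_1>0$ there is $\delta>0$ with the following property.
If $\|g-g_0\|_{C^r}\le K$ and $\|g-g_0\|_{C^0}\le\delta$, then for some
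$\kappa\in[1/2,2]$ the metric $\kappa g$ is isometric to a normalized
metric with $\eps\le\eps_1$.
\end{lemma}

\begin{proof}
In this proof ``small'' means tending to $0$ with $\delta$, for fixed
$K$. By interpolation, $g-g_0$ is small in $C^{r-1,1/2}$. Let
$a^{ij}=\sqrt{\det g}\,g^{ij}$ and consider
\[
L=\partial_i\,a^{ij}\partial_j:\ C^{r,1/2}\to C^{r-2,1/2},
\]
acting between functions of zero mean. For $g=g_0$ this operator is
invertible, by the Schauder estimates~\cite{GT}. For small $\delta$ it
is therefore invertible with a uniformly bounded inverse.

The solutions of $L\chi^k=-\partial_ia^{ik}$ are smooth and are small
in $C^{r,1/2}$. So $\Psi(x)=x+\chi(x)$ is a diffeomorphism of $\T^d$,
and its components are harmonic. The inverse $G$ of the metric
$\Psi_*g$ satisfies
\[
G^{kl}\circ\Psi=g^{ij}\,\partial_i\Psi^k\,\partial_j\Psi^l,
\]
so $G-A$ is small in $C^{r-1}$. Put $\kappa=d^{-1}\tr\hat G(0)$, which
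is close to $1$. Multiplying a metric by a constant does not change
its harmonic functions. Hence $\kappa\Psi_*g$ is normalized, and its
tensor $h=G/\kappa-A$ is small in $C^s$.
\end{proof}

In the rest of the paper, except in Theorem~\ref{t_main}, the metric
$g$ is normalized and $\eps\le c$. Since the coordinates are harmonic,
the Laplace operator has no first order terms:
\begin{equation}\label{e_laplacian}
\Delta_g=\Delta_0+V,\qquad V=-h^{ij}\partial_i\partial_j .
\end{equation}
Moreover, $\hat h(q)$ is controlled by its values on a few integer
vectors orthogonal to $q$.

\begin{lemma}\label{l_gauge}
For each $q\in\Z^d\setminus\{0\}$ there is a finite set $\cW_q$ of
nonzero integer vectors $w$ with $w\perp q$ and $|w|\le C|q|$, such
that
\[
|\hat h(q)|\le C\max_{w\in\cW_q}\frac{|\hat h(q)(w,w)|}{|w|^2}+C\eps^2 .
\]
\end{lemma}

\begin{proof}
Write $b=\hat h(q)$. Harmonicity of the coordinates means that the
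matrix $\sqrt{\det g}\,(g^{ij})$ is divergence free. Up to a constant
factor this matrix is
\[
A+h-\tfrac12(\tr h)A+O(\eps^2),
\]
uniformly on $\T^d$. Taking the Fourier coefficient at $q$, we get
\[
\bigl|b(q,\xi)-\tfrac12(\tr b)\ip q\xi\bigr|\le C\eps^2|q|\,|\xi|
\qquad\text{for all }\xi\in\R^d .
\]
In an orthonormal basis with first vector $q/|q|$, this reads
\[
b_{1j}=O(\eps^2)\quad(j\ge2),\qquad
b_{11}=b_{22}+\dots+b_{dd}+O(\eps^2).
\]
So it is enough to bound the restriction of $b$ to $q^\perp$.

Let $p=Aq\in\Z^d$, and choose an index $i$ for which the entry $p_i$
has the largest absolute value. Let $\mathbf e_1,\dots,\mathbf e_d$ be
the standard basis of $\Z^d$, and put
\[
w_j=p_i\mathbf e_j-p_j\mathbf e_i\quad(j\ne i),\qquad
\cW_q=\{w_j,\ w_j+w_k:\ j,k\ne i\}.
\]
These vectors are nonzero and orthogonal to $q$, and their lengths are
at most $C|p_i|\le C|q|$. Every $\xi\in q^\perp$ equals
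$\sum_{j\ne i}(\xi_j/p_i)\,w_j$. Hence the restriction of $b$ to
$q^\perp$ has norm at most
\[
Cp_i^{-2}\max_{j,k\ne i}|b(w_j,w_k)|
\le Cp_i^{-2}\max_{w\in\cW_q}|b(w,w)|,
\]
by polarization. Since $p_i^{-2}\le C|w|^{-2}$ for $w\in\cW_q$, the
lemma follows.
\end{proof}

\section{A necessary condition for the preservation of a level and the
Shift Function}\label{s_shift}

The Rayleigh quotients of $g$ and $g_0$ differ by a factor
$1+O(\eps)$. So the min-max principle gives
\begin{equation}\label{e_minmax}
|\lb_j(g)-n|\le C\eps n\qquad\text{for }j\in J_n .
\end{equation}
For $m\in\Z^d\setminus\{0\}$ define the \emph{Shift Function}
\begin{equation}\label{e_shift}
\cD(m)=\sum_{q:\ |m+q|\ne|m|}
\frac{\hat h(q)(m,m)\ \overline{\hat h(q)(m+q,m+q)}}{2\ip mq+|q|^2}.
\end{equation}
This is the usual second order term for a simple eigenvalue
(see~\cite{Ka}). We now show that, on a preserved level, the same
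formula holds at every lattice point, with an error which does not
depend on the multiplicity.

\begin{theorem}\label{t_shift}
Suppose that $g$ preserves the level $n$ and that $\eps n\le c$. Let
$\lb$ be the common value of $\lb_j(g)$, $j\in J_n$. Then for every
$m\in S_n$
\[
\bigl|\lb-n-\hat h(0)(m,m)+\cD(m)\bigr|\le C\eps^3n^3,
\qquad |\cD(m)|\le C\eps^2n^2 .
\]
\end{theorem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the $e_m$,
$m\in S_n$. Let $R$ be zero on this span and equal to
$(\Delta_0-n)^{-1}$ on its orthogonal complement. The eigenvalues of
$\Delta_0$ are integers, so
\[
\|R\|\le1,\qquad\|\Delta_0R\|\le1+n\le2n .
\]
By Parseval's identity, $\|Vu\|\le C\eps\|\Delta_0u\|$. Put
$W=V-(\lb-n)$. Using~\eqref{e_minmax} and taking $c$ small, we obtain
\begin{equation}\label{e_W}
\|WR\|\le C\eps n\le\tfrac12,\qquad\|W\Pi\|\le C\eps n .
\end{equation}

Let $u$ be a complex eigenfunction of $\Delta_g$ with eigenvalue
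$\lb$. By~\eqref{e_laplacian} we have $(\Delta_0-n)u=-Wu$. Applying
$\Pi$ and $R$ to this equation gives
\[
\Pi Wu=0,\qquad u=\Pi u-RWu .
\]
Applying $W$ to the second identity, we find
\begin{equation}\label{e_Wu}
Wu=(\Id+WR)^{-1}W\Pi u .
\end{equation}
If $\Pi u=0$, then $Wu=0$, and hence $u=0$. So $\Pi$ is injective on
the eigenspace of $\lb$. Because the level is preserved, this
eigenspace has dimension at least $\#S_n$. Therefore $\Pi$ maps it
\emph{onto} the range of $\Pi$.

Given $m\in S_n$, we can thus choose $u$ with $\Pi u=e_m$.
By~\eqref{e_W} and~\eqref{e_Wu},
\[
0=(Wu,e_m)=(We_m,e_m)-(WRWe_m,e_m)+O(\eps^3n^3).
\]
For every $k\in\Z^d$ we have
\[
Ve_k=\sum_q\hat h(q)(k,k)\,e_{k+q}.
\]
So the first term equals $\hat h(0)(m,m)-(\lb-n)$. Since $Re_m=0$ and
the range of $R$ is orthogonal to $e_m$,
\[
(WRWe_m,e_m)=(VRVe_m,e_m)=\cD(m),
\]
where we used $\hat h(-q)=\overline{\hat h(q)}$. This proves the first
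estimate. The second follows from the last identity and~\eqref{e_W}.
\end{proof}

\section{Rational directions and the Resonant Energy}\label{s_energy}

For $w\in\Z^d\setminus\{0\}$ define the \emph{Resonant Energy}
\[
\cE(w)=\sum_{q\ne0,\ q\perp w}\frac{|\hat h(q)(w,w)|^2}{|q|^2\,|w|^4}.
\]
It depends only on the direction of $w$. All of its terms are
nonnegative, so Lemma~\ref{l_gauge} gives
\begin{equation}\label{e_coefficient}
|\hat h(q)|\le C|q|\max_{w\in\cW_q}\cE(w)^{1/2}+C\eps^2
\qquad\text{for }q\ne0 .
\end{equation}
The Resonant Energy is the leading coefficient of the Shift Function
along the ray through $w$. Recall that $\eta$ was defined
in~\eqref{e_norms}.

\begin{lemma}\label{l_ray}
For every $w\in\Z^d\setminus\{0\}$ and every integer $N\ge1$,
\[
\bigl|\cD(Nw)-N^4|w|^4\cE(w)\bigr|\le4N^3|w|^4\eta^2 .
\]
\end{lemma}

\begin{proof}
Let $m=Nw$. The sum~\eqref{e_shift} runs over nonzero vectors $q$, and
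its denominators are nonzero integers. Since $|m|,|q|\ge1$,
\[
|\hat h(q)(m+q,m+q)-\hat h(q)(m,m)|\le3|m|\,|q|^2\,|\hat h(q)| .
\]
So replacing each numerator by $|\hat h(q)(m,m)|^2$ changes the sum by
at most $3|m|^3\eta^2\le3N^3|w|^4\eta^2$.

After this replacement, consider first the terms with $q\perp w$. Each
nonzero such $q$ does occur in the sum, with denominator $|q|^2$. These
terms add up to $N^4|w|^4\cE(w)$.

In the other terms $\ip wq$ is a nonzero integer, and we claim that
\[
\bigl|2N\ip wq+|q|^2\bigr|\ge N/|q|^2 .
\]
If $|q|^2\le N$, the left side is at least $N$. If $|q|^2>N$, it is at
least $1>N/|q|^2$. This proves the claim, and shows that these terms
contribute at most $|m|^4\eta^2/N=N^3|w|^4\eta^2$.
\end{proof}

\begin{corollary}\label{c_compare}
Let $w,w'\in\Z^d\setminus\{0\}$ with $|w|=|w'|$, and let $N\ge1$ be an
integer. Suppose that $g$ preserves the levels $N^2|w|^2$ and
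$4N^2|w|^2$, and that $\eps N^2|w|^2\le c$. Then
\[
|\cE(w)-\cE(w')|\le C\Bigl(\frac{\eta^2}N+\eps^3N^2|w|^2\Bigr).
\]
\end{corollary}

\begin{proof}
Put
\[
P(t)=t^2\bigl[\hat h(0)(w,w)-\hat h(0)(w',w')\bigr]
-t^4|w|^4\bigl[\cE(w)-\cE(w')\bigr].
\]
For $t=N$ and $t=2N$, the points $tw$ and $tw'$ lie on the same
preserved level. Apply Theorem~\ref{t_shift} to both points and
subtract. The unknown eigenvalue $\lb$ cancels, and Lemma~\ref{l_ray}
gives
\[
|P(t)|\le C\bigl(N^3|w|^4\eta^2+\eps^3N^6|w|^6\bigr).
\]
It remains to note that
$P(2N)-4P(N)=-12N^4|w|^4\,[\cE(w)-\cE(w')]$.
\end{proof}

\section{Selection of non-resonant directions by reflections}
\label{s_reflection}

For $z,w\in\R^d$ put
\[
\sigma_zw=|z|^2w-2\ip wz\,z .
\]
If $z\ne0$, this is $|z|^2$ times the reflection of $w$ in the
hyperplane $z^\perp$. For integer vectors $z$ and $w$, the vectors
$\sigma_zw$ and $|z|^2w$ are therefore integer vectors of the same
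length. These reflections usually do not preserve $\Z^d$, so they do
not come from isometries of the torus. They produce coincidences
between eigenvalues which are due to arithmetic and not to symmetry.

\begin{lemma}\label{l_reflection}
Let $(c_q)$, $q\in\Z^d\setminus\{0\}$, be nonnegative and summable. For
every $w\in\Z^d\setminus\{0\}$ and every integer $N\ge1$ there is
$z\in\{1,\dots,N\}^d$ such that
\[
\sum_{q\ne0,\ q\perp\sigma_zw}c_q\le\frac2N\sum_{q\ne0}c_q .
\]
\end{lemma}

\begin{proof}
Fix $q\ne0$ and consider the quadratic polynomial
\[
P_q(z)=\ip q{\sigma_zw}=|z|^2\ip qw-2\ip wz\ip qz .
\]
If $\ip qw\ne0$, then $P_q(w)=-|w|^2\ip qw\ne0$. If $\ip qw=0$, then
$P_q(w+q)=-2|w|^2|q|^2\ne0$. So $P_q$ is not the zero polynomial.

By the Schwartz--Zippel lemma~\cite{Sc}, a nonzero polynomial of degree
$k$ in $d$ variables has at most $kN^{d-1}$ zeros in
$\{1,\dots,N\}^d$. Thus each $q$ is orthogonal to $\sigma_zw$ for at
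most a fraction $2/N$ of the vectors $z$. The lemma follows by
averaging over $z$.
\end{proof}

The same reflections control the mean value of $h$.

\begin{lemma}\label{l_mean}
There is a constant $C_0=C_0(d,A)$ with the following property. Let
$N\ge1$ be an integer with $\eps N^2\le c$. If $g$ preserves all levels
in $[N^2,C_0N^2]$, then
\[
|\hat h(0)|\le C\eps^2N^2 .
\]
\end{lemma}

\begin{proof}
Let $b$ be a real symmetric form such that $b(w,w)=b(w',w')$ whenever
$w,w'\in\Z^d$ have the same length. Then the polynomial identity
\[
b(\sigma_zw,\sigma_zw)=|z|^4\,b(w,w)
\]
holds for all integer $z$ and $w$, and hence for all real ones. Any two
distinct unit vectors are exchanged by a reflection, so $b$ is a
multiple of $A$.

The space of symmetric forms has finite dimension. So there are
finitely many pairs $(w_i,w_i')$ of nonzero integer vectors with
$|w_i|=|w_i'|$ such that
\[
|b|\le C\max_i|b(w_i,w_i)-b(w_i',w_i')|\qquad\text{whenever }\tr b=0 .
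\]
Let $C_0=\max_i|w_i|^2$. Theorem~\ref{t_shift}, applied to $Nw_i$ and
$Nw_i'$, gives
\[
N^2\,|\hat h(0)(w_i,w_i)-\hat h(0)(w_i',w_i')|\le C\eps^2N^4 .
\]
Since $\hat h(0)$ is real and $\tr\hat h(0)=0$, the lemma follows.
\end{proof}

\section{Proof of the Main Theorem}\label{s_proof}

The previous estimates combine into a single inequality.

\begin{lemma}\label{l_improve}
There are $\eps_*,C_*>0$, depending only on $d$ and $A$, with the
following property. Let $g$ be a normalized metric with
$0<\eps\le\eps_*$ which preserves all levels in the interval
$[\eps^{-1/4},\eps^{-9/10}]$. Then
\[
\eps\le C_*\,\eps^{211/210}.
\]
\end{lemma}

We postpone its proof and first deduce the precise form of our result.

\begin{theorem}\label{t_main}
Let $r=16d+31$. For any $K,n_0,\gamma>0$ there is $\delta>0$ with the
following property. Let $g$ be a metric on $\T^d$ with
\[
\|g-g_0\|_{C^r}\le K,\qquad\|g-g_0\|_{C^0}\le\delta,
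\]
which is not homothetic to $g_0$. Then there are a level $n\ge n_0$ and
indices $j,k\in J_n$ such that
\[
0<|\lb_j(g)-\lb_k(g)|<\gamma .
\]
\end{theorem}

\begin{proof}
Choose $\eps_1\in(0,\eps_*]$ so small that $C_*\eps_1^{1/210}<1$ and
$\eps_1^{-1/4}\ge n_0$. Let $\delta$ be given by
Lemma~\ref{l_normalize}. Then $\kappa g$ is isometric to a normalized
metric $\tilde g$ with $\eps\le\eps_1$, for some $\kappa\in[1/2,2]$. We
have $\eps>0$, since otherwise $\tilde g=g_0$.

By the choice of $\eps_1$, the conclusion of Lemma~\ref{l_improve} is
false for $\tilde g$. Hence some level
$n\in[\eps^{-1/4},\eps^{-9/10}]$ is not preserved. It satisfies
$n\ge n_0$. Take $j,k\in J_n$ with $\lb_j(\tilde g)\ne\lb_k(\tilde g)$.
By~\eqref{e_minmax},
\[
0<|\lb_j(g)-\lb_k(g)|=\kappa\,|\lb_j(\tilde g)-\lb_k(\tilde g)|
\le C\eps n\le C\eps_1^{1/10}.
\]
This is less than $\gamma$ if $\eps_1$ was chosen small enough.
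\end{proof}

A metric with the multiplicity sequence of $g_0$ preserves every level,
so Theorem~\ref{t_main} implies the Main Theorem. It also implies the
first statement of Corollary~\ref{c_gap}. For the second one, note that
if $e^{iT\Delta_g}=\Id$, then all eigenvalues lie in $(2\pi/T)\Z$. It
remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{l_improve}]
Set
\[
N=\lceil\eps^{-1/7}\rceil,\qquad q_0=\eps^{-1/(15(d+2))} .
\]
Since $d\ge2$, we have $q_0^2\le\eps^{-1/30}$. All levels $n$ used
below satisfy
\begin{equation}\label{e_range}
\eps^{-2/7}\le N^2\le n\le CN^6q_0^2\le C\eps^{-187/210}.
\end{equation}
Note that $2/7>1/4$ and $187/210<9/10$. So, if $\eps_*$ is small, all
these levels are preserved and satisfy $\eps n\le c$.

By Parseval's identity and the bound $\|h\|_{C^s}\le1$,
\begin{equation}\label{e_parseval}
\sum_q|\hat h(q)|^2\le C\eps^2,\qquad\sum_q|q|^{2s}|\hat h(q)|^2\le C .
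\end{equation}
We have $q_0^{-s}\le\eps$, because $s\ge15(d+2)$. Splitting the sum
which defines $\eta^2$ at $|q|=q_0$, we get
\begin{equation}\label{e_eta}
\eta^2\le Cq_0^2\eps^2+Cq_0^{2-2s}\le Cq_0^2\eps^2 .
\end{equation}
We now estimate the Fourier coefficients of $h$ in three ranges.

\medskip
\noindent\emph{The frequencies $0<|q|\le q_0$.} Let $w\in\cW_q$, so that
$|w|\le Cq_0$. Apply Lemma~\ref{l_reflection} to the sequence
$|\hat h(\cdot)|^2$. We obtain $z\in\{1,\dots,N\}^d$ with
\[
\cE(\sigma_zw)\le2\eta^2/N .
\]
The integer vectors $|z|^2w$ and $\sigma_zw$ have the same length,
which lies between $1$ and $CN^2q_0$. By~\eqref{e_range},
Corollary~\ref{c_compare} applies to this pair. Since
$\cE(w)=\cE(|z|^2w)$, it gives, together with~\eqref{e_eta},
\[
\cE(w)\le C\Bigl(\frac{\eta^2}N+\eps^3N^6q_0^2\Bigr)
\le Cq_0^2\,\eps^{15/7}.
\]
By~\eqref{e_coefficient} we conclude that
$|\hat h(q)|\le Cq_0^2\eps^{15/14}$. There are at most $Cq_0^d$
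frequencies in this range, so
\[
\sum_{0<|q|\le q_0}|\hat h(q)|\le Cq_0^{d+2}\eps^{15/14}
=C\eps^{15/14-1/15}=C\eps^{211/210}.
\]

\medskip
\noindent\emph{The frequency $q=0$.} By Lemma~\ref{l_mean}
and~\eqref{e_range},
\[
|\hat h(0)|\le C\eps^2N^2\le C\eps^{12/7}.
\]

\medskip
\noindent\emph{The frequencies $|q|>q_0$.} We have
$s-d/2=15(d+2)+d/2$. By~\eqref{e_parseval} and the Cauchy--Schwarz
inequality,
\[
\sum_{|q|>q_0}|\hat h(q)|\le Cq_0^{d/2-s}
=C\eps^{1+d/(30(d+2))}\le C\eps^{61/60}.
\]

\medskip
Adding the three bounds, we obtain
$\eps\le\sum_q|\hat h(q)|\le C\eps^{211/210}$.
\end{proof}

\end{document}
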